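# The mixed Hodge polynomial of the top positroid variety for all k and n

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galashin and Lam computed the mixed Hodge polynomial of the top open positroid variety in $\mathrm{Gr}(k,n)$ when $\gcd(k,n)=1$. We remove this hypothesis. The main step shows that the torus-equivariant cohomology is, up to a sign twist, a tilting module over $\mathbb C[x_1,\dots,x_d]\rtimes S_d$, where $d=\gcd(k,n)$. We prove that each irreducible representation of $S_d$ occurs in only one Tor group of such a module.

## 1. Introduction

Fix $0<k<n$. Put $m=n-k$, $d=\gcd(k,n)$, $\delta=(km-n+d)/2\in\mathbb Z$ and $\omega=(q/t)^{1/2}$. Let $\Pi_{k,n}\subset \mathrm{Gr}(k,n)$ be the locus where all cyclically consecutive Plücker coordinates are nonzero. As in [GL], its mixed Hodge polynomial is
$$\mathcal P(\Pi_{k,n};q,t)=\sum_{h,p}q^{p-h/2}\,t^{(km-h)/2}\dim H^{h,(p,p)}(\Pi_{k,n},\mathbb C).$$

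### Previous results

- For $d=1$, Galashin and Lam [GL, Theorem 1.1] proved that $\mathcal P$ is $(q^{1/2}+t^{1/2})^{n-1}$ times the rational $q,t$-Catalan number.
- For every $d$, they identified the compactly supported *equivariant* cohomology with part of the Khovanov–Rozansky homology of the $(k,m)$ torus link. Hogancamp and Mellit [HM] computed its graded dimension; see [ST] for an elliptic Hall algebra formula. Gorsky and Hogancamp [GH] described its module structure when $k\mid n$.
- Lam and Speyer [LS] computed the ordinary cohomology for $k=2$ and for $(k,n)=(3,6)$. See also Scroggin [Sc] for $k=2$.

For $d>1$ the torus does not act freely, and the ordinary cohomology depends on all syzygies of the equivariant cohomology. To my knowledge, no general formula was known even for the Betti numbers of $\Pi_{k,2k}$.

### New results

A *Dyck path* goes from $(0,0)$ to $(m,k)$ by north and east steps, weakly above the diagonal. Its *area* is the number of whole unit squares between it and the diagonal. The *level* of $(x,y)$ is $my-kx+\varepsilon x$, where $\varepsilon>0$ is very small. The statistic *dinv* counts pairs consisting of an east step and a later north step whose interiors meet a common level line.

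For a partition $\mu\vdash d$, let $D_\mu=\sum q^{\mathrm{dinv}}t^{\mathrm{area}}$, summed over the paths that meet the diagonal exactly at the points $\frac{\mu_1+\dots+\mu_i}{d}(m,k)$, $i\ge0$. Define $C^\lambda(q,t)$, for $\lambda\vdash d$, by the unitriangular system
$$\sum_{\lambda\vdash d}K_{\lambda\mu}(q^{-1})\,C^\lambda=(-q)^{d-\ell(\mu)}D_\mu\qquad(\mu\vdash d),\tag{1}$$
where $K_{\lambda\mu}$ is the Kostka–Foulkes polynomial.

Let $S^\lambda$ be the Specht module, with $S^{(d)}$ trivial. Let $\lambda'$ be the conjugate partition, and let $\iota(\lambda)$ be the number of boxes of $\lambda$ whose row index exceeds their column index.

**Theorem 1.** *For all $0<k<n$,*
$$\mathcal P(\Pi_{k,n};q,t)=(q^{1/2}+t^{1/2})^{n-d}\sum_{\lambda\vdash d}\dim S^\lambda\cdot\frac{C^\lambda(q,t)}{(-\sqrt{qt}\,)^{\iota(\lambda')}},$$
*and every summand has nonnegative coefficients.*

For $d=1$ this is [GL, Theorem 1.1]. For $d=2$ and $d=3$ the sum equals, respectively,
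$$D_{11}+(1+\omega)D_2,\qquad D_{111}+(1+q^{-1}+2\omega)D_{21}+(1+\omega)^2D_3 .$$
As an example with $d=4$, the Poincaré polynomial of $\Pi_{4,8}$ is
$$(1+z)^4(1+3z+4z^2+4z^3+5z^4+7z^5+9z^6+10z^7+9z^8+7z^9+6z^{10}+3z^{11}+z^{12}).$$

Theorem 1 comes from a structural result. Let $R=\mathbb C[x_1,\dots,x_d]$ and $A=R\rtimes S_d$. Let $M=H^*_{(\mathbb C^*)^n,c}(\Pi_{k,n})$, with $R$ acting by the first $d$ equivariant parameters.

**Theorem 2.** *The $R$-action on $M$ extends to an $A$-action. The representation $S^\lambda$ occurs in $\mathrm{Tor}^R_i(M\otimes\mathrm{sgn},\mathbb C)$ only for $i=\iota(\lambda)$, with graded multiplicity given by (8) below. After regrading,*
$$H^*(\Pi_{k,n})\cong \mathrm{Tor}^R_*(M,\mathbb C)\otimes\Lambda(\mathbb C^{n-d}).$$

The last statement proves the Tor conjecture of [GL, §8.1] for the braids of all top positroid varieties.

**Sources of ideas.** Carlsson and Mellit [CM] conjectured concentration in degree $\iota(\lambda)$ for unramified affine Springer fibers. Section 3 adapts the recursion of [EH, Me1, HM], in a form close to Conners's [Co]. The geometric trace in §4 follows Trinh [Tr]. By Mellit's compositional shuffle theorem [Me2], the $C^\lambda$ are, up to normalization, the sign components of the nested Dyck path series of [BHMPS]. We do not use this last fact.

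## 2. Tilting modules

All $A$-modules are finitely generated and graded, with $\deg x_i=1$. The shift $\{1\}$ raises internal degree and $[1]$ raises homological degree. We identify left and right modules using $w\mapsto w^{-1}$. Put
$$P_\lambda=R\otimes S^\lambda,\qquad N^\vee=\mathrm{RHom}_R(N,R),\qquad \mathrm{Tor}_j(N)_\lambda=\mathrm{Tor}^A_j(N,S^\lambda).$$
The last space is the multiplicity space of $S^\lambda$ in $\mathrm{Tor}_j^R(N,\mathbb C)$. Write $\mathsf n(\mu)=\sum(i-1)\mu_i$. Let $r(\lambda)$ be the number of diagonal boxes, so that $\iota(\lambda)+\iota(\lambda')+r(\lambda)=d$.

Let $\eta$ be nilpotent of Jordan type $\mu$, with centralizer $G_\eta\subset GL_d$ and Springer fiber $\mathcal B_\eta$. Consider the $A$-modules $\bar\Delta_\mu=H_*(\mathcal B_\eta)$ and $\Delta_\mu=H_*^{G_\eta}(\mathcal B_\eta)$, graded so that the top homology $S^\mu$ has degree $0$. We use Kato's affine highest weight structure ([Ka1, Ka2]; see also [Kl]). Partitions are ordered by dominance.

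- **(K1)** $\bar\Delta_\mu$ has character $\sum_\lambda K_{\lambda\mu}(q)[S^\lambda]$. It is the largest quotient of $P_\mu$ whose positive-degree part contains only $S^\lambda$ with $\lambda>\mu$.
- **(K2)** $\Delta_\mu$ is free over $H^*_{G_\eta}(\mathrm{pt})$, a polynomial ring in $\ell(\mu)$ variables, with fiber $\bar\Delta_\mu$. It is a quotient of $P_\mu$, and the kernel is filtered by shifts of $\Delta_\nu$ with $\nu<\mu$.
- **(K3)** If $\mathrm{Tor}^A_{>0}(N,\bar\Delta_\mu)=0$ for all $\mu$, then $N$ has a finite filtration by shifts of the $\Delta_\mu$.

Call $T$ *tilting* if $\mathrm{Tor}^A_{>0}(T,\bar\Delta_\mu)=0=\mathrm{Ext}_A^{>0}(\Delta_\mu,T)$ for all $\mu$.

**Lemma 3.** *We have $\mathrm{Tor}_j(\bar\Delta_\mu)_\lambda=0$ for $j>\iota(\lambda)+\min(r(\lambda),\ell(\mu))$.*

*Proof.* Let $V=\mathbb C^{\ell(\mu)}$. Let $\tilde{\mathcal N}$ be the cotangent bundle of its flag variety, with tautological nilpotent endomorphism $\xi$. Pull back to $\tilde{\mathcal N}$ the line bundle $\mathcal L$ whose sections on the flag variety form the irreducible $GL(V)$-module $V_\mu^*$. By Broer [Br]:

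- $\mathcal L$ has no higher cohomology on $\tilde{\mathcal N}$;
- $\Gamma=H^0(\tilde{\mathcal N},\mathcal L)$ is generated over $\mathbb C[\mathfrak{gl}(V)]$ by $V_\mu^*$;
- $V_\lambda^*$ has graded multiplicity $K_{\lambda\mu}(q)$ in $\Gamma$.

Make $(V^{\otimes d}\otimes\Gamma)^{GL(V)}$ an $A$-module, with $x_i$ acting by $\xi$ on the $i$th factor. By the first fundamental theorem of invariant theory, the equivariant polynomial maps $\mathfrak{gl}(V)\to\mathrm{End}(V^{\otimes d})$ are generated by permutations, the $x_i$, and traces of positive powers of $\xi$. These traces vanish on $\tilde{\mathcal N}$, so our module is a quotient of $P_\mu$. By (K1) it is $\bar\Delta_\mu$.

Let $\mathcal C_\lambda$ be the $S^\lambda$-multiplicity complex of $(V\xrightarrow{\xi}V)^{\otimes d}$ on $\tilde{\mathcal N}$. The Koszul resolution identifies $\mathrm{Tor}_*(\bar\Delta_\mu)_\lambda$ with the invariant hypercohomology of $\mathcal C_\lambda\otimes\mathcal L$. Sheaf cohomology can only lower homological degree. It therefore suffices to bound the largest $j$ with $H_j(\mathcal C_\lambda)\neq0$.

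Localize at a generic point of the support of this sheaf. Let $c$ be its codimension, and let $s\le\ell(\mu)$ be the dimension of $\ker\xi$ there. The locus of Jordan type $\nu$ has codimension $\mathsf n(\nu)$ in $\tilde{\mathcal N}$, so $c\ge\binom s2$.

Over the local ring, $V\to V$ is homotopy equivalent to a map of free modules of rank $s$. The degree $i$ term of the resulting multiplicity complex vanishes unless $\lambda$ contains a partition of $i$ with at most $s$ columns. On the other hand, $H_j$ has finite length. Hence tensoring the complex with the residue field gives nonzero homology in degree $j+c$. It follows that
$$j\le\sum_{i\le s}\lambda'_i-\binom s2=\sum_{i\le s}(\lambda_i'-i+1)\le\iota(\lambda)+\min(r(\lambda),s).\qquad\square$$

**Theorem 4.** *If $T$ is tilting, then $\mathrm{Tor}_j(T)_\lambda=0$ for $j\ne\iota(\lambda)$.*

*Proof.* An endomorphism of positive degree acts nilpotently on the finite-dimensional space $\mathrm{Tor}_*(N)_\lambda$. If it is injective on $N$, passing to its cokernel therefore raises the top nonzero Tor degree by exactly one. So (K2) and Lemma 3 give $\mathrm{Tor}_j(\Delta_\mu)_\lambda=0$ for $j>\iota(\lambda)$. By (K3), the same holds for $T$.

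Put $e=\iota(\lambda')+r(\lambda)=d-\iota(\lambda)$. By Lemma 3 and (K3), the $e$th syzygy of $S^{\lambda'}$ is filtered by shifts of the $\Delta_\mu$. Hence $\mathrm{Ext}^i_A(S^{\lambda'},T)=0$ for $i>e$. Self-duality of the Koszul complex identifies this space with $\mathrm{Tor}_{d-i}(T)_\lambda$. This gives the vanishing for $j<\iota(\lambda)$. $\square$

## 3. A recursion for Soergel bimodules

Let $\mathcal S_N$ be the category of Soergel bimodules over $R_N=\mathbb C[x_1,\dots,x_N]$. Write $x_i'$ for the right action. A *box* on $l$ strands denotes $B_l=R_l\otimes_{R_l^{S_l}}R_l$.

Rouquier complexes are normalized by $F(\sigma_i)=(B_{s_i}\to R_N)$. In displayed complexes the rightmost term has degree $0$ before shifts. For a permutation $w$, $F(w)$ is the complex of its positive lift. Rightmost factors are drawn at the bottom, and at a positive crossing the strand moving right is on top.

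Put $\mathsf H(X)=H_*(HH^0(X))$. In graded dimensions, internal degree $p$ and homological degree $h$ have weight $q^p(qt)^{-h/2}$. Thus $\{1\}[1]$ has weight $\omega$. We use the following standard facts [Ro, Kh, HM].

- $\mathsf H$ is invariant under cyclic permutation of factors and positive Markov moves. Up to homotopy, variables slide along strands and Soergel bimodules slide along cables.
- A box absorbs a positive crossing with the shift $\{1\}[1]$.
- The kernel of $x_l-x_l'$ on $B_l$ is $B_{l-1}[x_l]\{l-1\}$. This is Gorenstein duality for the quotient $B_l\to B_{l-1}[x_l]$.

**Lemma 5.** *With $B=B_{l+1}$ and $l\ge1$,*
$$F(\sigma_1\cdots\sigma_l\sigma_l\cdots\sigma_1)(R_1\boxtimes B_l)\simeq\big(B\{1\}\xrightarrow{x_1-x_1'}B\to R_1\boxtimes B_l\big)\{l-1\}[2l-2].$$

*Proof.* Let $W_j$ be the equivariant cohomology of the smooth variety of pairs of flags in $\mathbb C^{l+1}$ with $E_1'\subset E_j$, and put $W_0=0$. These are cyclic Soergel bimodules generated in degree $0$. We have $W_{l+1}=B$ and $W_1=R_1\boxtimes B_l=B/(x_1-x_1')$. The blow-up and projective bundle formulas give
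$$F(\sigma_j)W_j\cong(W_{j+1}\oplus W_{j-1}\{1\}\to W_j),\qquad F(\sigma_i)W_j\simeq W_j\{1\}[1]\quad(i\neq j).$$
For a positive braid $\beta$, the complex $F(\beta)W_1$ has homology only in degree equal to the length of $\beta$. So every complex below is exact except at its left end.

Applying $F(\sigma_j)$ to $(W_j\to W_{j-1})$ gives
$$(W_{j+1}\oplus W_{j-1}\{1\}\to W_j\oplus W_{j-1}\{1\})[1].$$
There is no nonzero degree $0$ map $W_{j+1}\to W_{j-1}\{1\}$, so surjectivity forces the two copies of $W_{j-1}\{1\}$ to cancel. By induction, $F(\sigma_l\cdots\sigma_1)W_1\simeq(B\to W_l)[l-1]$.

Applying $F(\sigma_l)$ to $(B\to W_l)$ gives a complex of the shape
$$(B\{1\}\to B\oplus W_{j-1}\{1\}\to W_j)$$
with $j=l$. Applying $F(\sigma_{j-1})$ to such a complex gives
$$(B\{1\}\to B\oplus W_j\oplus W_{j-2}\{1\}\to W_j\oplus W_{j-1})\{1\}[1].$$
The component $B\to W_{j-1}$ is zero, since these terms come from different summands of the same term. So surjectivity forces the two copies of $W_j$ to cancel, leaving the same shape with $j-1$ in place of $j$. At $j=1$, exactness determines both maps up to scalars. $\square$

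Let $v,w$ be binary words with $l$ ones each, and with $a$ and $b$ zeros respectively. Define a diagram $X(v,w)$ on $a+b+l$ strands as follows.

- Label the bottom by $+^a$ followed by $w$, with $0\mapsto-$ and $1\mapsto\circ$.
- Label the top by $-^b$ followed by $v$, with $0\mapsto+$ and $1\mapsto\circ$.
- Join equal labels in order, without crossings among them. Let $+$ pass over $\circ$ and $-$, and let $\circ$ pass over $-$.
- Put a box $B_l$ on the $\circ$ strands, at the far right.

All crossings are positive. Their number minus $a+b$ is
$$e(v,w)=ab+\mathrm{inv}(v)+\mathrm{inv}(w)-a-b,$$
where $\mathrm{inv}$ counts pairs consisting of a $1$ and a later $0$.

Call $(v,w)$ *admissible* if closing the diagram and deleting the box leaves $l$ arcs and no closed loops. Then $\mathsf H(X(v,w))$ is a module over $\mathbb C[z_1,\dots,z_l]$, with one variable for each arc.

**Proposition 6.** *For admissible $(v,w)$, this module is free and lies in homological degrees congruent to $e(v,w)$ modulo $2$. Its graded rank $\rho$ satisfies $\rho(\emptyset,\emptyset)=1$ and*
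$$\begin{aligned}
\rho(v1,w1)&=q^{l-1}\rho(v,w),\\
\rho(v1,w0)&=\omega^{l-1}\rho(1v,w),\qquad \rho(v0,w1)=\omega^{l-1}\rho(v,1w),\\
\rho(v0,w0)&=q^{-1/2}t^{1/2-l}\rho(1v,1w)+t^{1-l}\rho(0v,0w).
\end{aligned}\tag{2}$$
*Here $l$ is the number of ones in each word on the left.*

*Proof.* Induct lexicographically on the total length, the number of zeros, and the number of trailing zeros of the first word. A nonempty admissible pair has $l\geq1$, so the recursion terminates. All moves below preserve admissibility.

For $(v1,w1)$, the last strand meets only the box. The formula for the kernel of $x_l-x_l'$ adjoins a free variable and shifts by $\{l-1\}$.

For $(v1,w0)$, slide the last $-$ strand so that it passes under the outputs of the box. Remove its crossing with the last output by a Markov move, and absorb its other $l-1$ crossings with the outputs. The result is $X(1v,w)$. The case $(v0,w1)$ is symmetric.

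For $(v0,w0)$, let the last $+$ strand and the last $-$ strand cross at the far right, and remove that crossing by a Markov move. The resulting strand encircles the box, so Lemma 5 applies. The terms $B_{l+1}$ give $X(1v,1w)$. The term $R_1\boxtimes B_l$ gives the diagram obtained from $X(0v,0w)$ by a Markov move at the far left.

The enlarged box cuts one arc into two, and $x_1-x_1'$ acts as the difference of their variables. By induction, this difference is injective on $\mathsf H(X(1v,1w))$, with cokernel free over the original $l$ variables. We obtain a long exact sequence relating $\mathsf H(X(v0,w0))$ to this cokernel shifted by $\{l-1\}[2l-1]$, and to $\mathsf H(X(0v,0w))\{l-1\}[2l-2]$.

In the five terms on the right of (2), $e$ drops by $0$, $l-1$, $l-1$, $2l-1$ and $2l$ respectively. These numbers agree modulo $2$ with the homological shifts. This proves the parity claim and shows that the connecting maps vanish. An extension of free modules is free. $\square$

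Now fix $\mu\vdash d$ with $l$ parts, and let $\alpha_1\le\dots\le\alpha_l$ be its parts in increasing order. Put
$$I=10^{\alpha_1-1}\cdots10^{\alpha_l-1},\qquad J=0^{\alpha_1-1}1\cdots0^{\alpha_l-1}1,$$
$$L=d-l+2\sum_{i<j}(\alpha_i-1)=2\mathsf n(\mu)+d-l^2.$$
Thus $L$ is the number of pairs consisting of a $0$ and a later $1$, summed over the two words $I$ and $J$.

**Lemma 7.** *The recursion (2) gives $\rho(J0^{m-d},I0^{k-d})=t^{\mathsf n(\mu)-\delta}D_\mu$.*

*Proof.* We use Mellit's sweep [Me1]. Given a Dyck path, raise a level line, starting at level $1/2$. List the vertical unit segments in the rectangle that cross this line and lie weakly below the path, in decreasing order of level. Record $1$ for a step of the path and $0$ otherwise. This gives a word $v$, and the horizontal segments give a word $w$. The initial pair is $(J0^{m-d},I0^{k-d})$ exactly for the paths counted by $D_\mu$.

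When the line passes a lattice point weakly below the path, the words change as in (2). The five terms correspond, in order, to a point of the path between steps $NE$, $NN$, $EE$ or $EN$, and to a point strictly below the path. Conversely, these rules give all ways to continue the part of the path below the line. The continuation stays in the rectangle, since segments on its left and top sides are never labeled $0$. So the monomials produced by (2) correspond to the paths counted by $D_\mu$.

Each event contributes to the exponent of $t$ minus half the drop in $e$, plus $1$ if its point is strictly below the path. There are $\mathrm{area}-(d-l)$ such points. Initially $e=km-l^2-L-n+2l$. So the exponent of $t$ is $\mathrm{area}+\mathsf n(\mu)-\delta$.

For the exponent of $q$, suppose that just before an event the line crosses the steps $N_1,E_1,\dots,N_s,E_s$, in path order. Suppose the event lies in the portion from $N_j$ to $E_j$. Put $U=\sum_{NN}(j-1)+\sum_{EE}(s-j)$. Counting each dinv pair when it stops being crossed gives
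$$\mathrm{dinv}=U+\sum_{NE}(s-1).$$

Next consider the simultaneously crossed pairs of north steps whose earlier step is lower, and of east steps whose earlier step is higher. Counting these pairs when they appear and when they disappear gives
$$\binom l2+U+\sum_{EN}(s+1)=\sum_{NN,EE}(s-1)-U+\sum_{NE}(s-1).$$
Following $\binom s2$ through the sweep gives $\binom l2+\sum_{EN}s=\sum_{NE}(s-1)$. Hence $2U=\sum_{NN,EE}(s-1)-\#EN$. Comparing with (2), the exponent of $q$ is dinv. $\square$

## 4. Traces

The *horizontal trace* of a monoidal category has the same objects as that category. Its morphisms $X\to X'$ are classes $[Z,f]$ of maps $f:X\otimes Z\to Z\otimes X'$, modulo moving morphisms of $Z$ from one side to the other. For a rigid category, every trace-like functor factors through it. We use the following theorem of Elias–Lauda [EL] and Gorsky–Wedrich [GW]; see also [GHW, §1].

> In the horizontal trace of $\mathcal S_d$, every object is a summand of a sum of shifts of $R$. The graded endomorphism ring of $R$ is $A$. The $x_i$ act by multiplication, and a simple reflection $s$ is $\pm([R,\mathrm{id}]-[B_s,\mathrm{id}])$.

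We obtain a functor $\mathrm{Tr}$ from $\mathcal S_d$ to projective $A$-modules, which we apply termwise to complexes. Every graded linear functor $\tau$ from the horizontal trace to vector spaces satisfies $\tau(B)=\mathrm{Tr}(B)\otimes_A\tau(R)$. Rigid duality fixes $x_i$ and $[B_s,\mathrm{id}]$, so $\mathrm{Tr}$ takes it to $(-)^\vee$. We fix the sign of $s$ in the proof of Proposition 9.

Keep the notation $\mu,l,\alpha,I,J,L$. For a binary word $u$ of length $d$ with $l$ ones, let $\pi_u\in S_d$ send $1,\dots,l$ increasingly to the positions of the ones, and the remaining indices increasingly to the positions of the zeros.

Consider the permutations $g\in S_d$ in which $1,\dots,l$ lie in distinct cycles, of lengths $\alpha_1,\dots,\alpha_l$. Define $\kappa_g(i)=la+j$ when $g^a(i)=j\le l$ and $0\le a<\alpha_j$. Exactly one such permutation, $\gamma$, has $\kappa=\kappa_\gamma$ increasing. We have
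$$\kappa(\gamma(i))=\kappa(i)-l\quad(i>l),\qquad \kappa(\gamma(j))=l(\alpha_j-1)+j\quad(j\le l).$$
Hence $\gamma=\pi_u$ for some $u$, and counting inversions gives $\ell(\gamma)=L$. Define two complexes on $d$ strands, with the box on the first $l$ strands:
$$Y_\mu=B_l\,F(\gamma^{-1}),\qquad N_\mu=F(\pi_J^{-1})^{-1}\,B_l\,F(\pi_I)^{-1}.$$

**Lemma 8.** $\mathrm{Tr}(N_\mu)\simeq\mathrm{Tr}(Y_\mu)^\vee\{\binom l2\}$.

*Proof.* We use cyclic shifts, as in [He]. The permutation $g=\pi_I^{-1}\pi_J$ has the cycle structure above, and $\ell(g)\le\ell(\pi_I)+\ell(\pi_J)=L$.

Suppose $\kappa_g$ is not increasing. Among the positions preceded somewhere by a larger value, choose $i$ with $\kappa_g(i)$ minimal. Minimality gives $i-1>l$, $\kappa_g(i-1)>\kappa_g(i)$ and $g(i-1)>g(i)$. Conjugating by $s_{i-1}$ is therefore a cyclic shift of a reduced word. It does not increase length, and it removes an inversion of $\kappa_g$.

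Repeating this, we reach $\gamma$, which has length $L$. So all lengths along the way equal $L$. Thus $F(\pi_J^{-1})F(\pi_I)\simeq F(g^{-1})$ is conjugate to $F(\gamma^{-1})$ by a braid on the last $d-l$ strands. Such a braid commutes with $B_l$. Finally, the rigid dual of $B_l$ is $B_l\{-\binom l2\}$. $\square$

Let $H\subset G_\eta$ be a maximal torus, with $H^*_H(\mathrm{pt})=\mathbb C[z]=\mathbb C[z_1,\dots,z_l]$. Put $\hat\Delta_\mu=H_*^H(\mathcal B_\eta)$, graded as before. It is a nonzero direct sum of shifts of $\Delta_\mu$, and it is free over $\mathbb C[z]$ with fiber $\bar\Delta_\mu$. Its $\mathbb C[z]$-dual is $H_H^*(\mathcal B_\eta)\{-\mathsf n(\mu)\}$. Comparing duality over $R$ with duality over $\mathbb C[z]$ gives
$$\hat\Delta_\mu^\vee\simeq H_H^*(\mathcal B_\eta)\otimes\mathrm{sgn}\,\{l-d-\mathsf n(\mu)\}[l-d].\tag{3}$$

**Proposition 9.** *Up to an internal shift,*
$$\mathrm{Tr}(Y_\mu)\simeq\hat\Delta_\mu\otimes\mathrm{sgn}\,[2\mathsf n(\mu)-l(l-1)],$$
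*and multiplication by $x_j$ on $Y_\mu$ induces $z_j$ for $j\le l$. Moreover,*
$$\mathrm{Tr}(N_\mu)\simeq\hat\Delta_\mu^\vee\otimes\mathrm{sgn}\,\{l(l-1)-\mathsf n(\mu)\}[l(l-1)-2\mathsf n(\mu)].$$

*Proof.* By Lemma 8 and (3), it suffices to prove, compatibly with the variables, that
$$\mathrm{Tr}(Y_\mu)^\vee\simeq H^*_H(\mathcal B_\eta)\{-L-\tbinom l2\}[-L].\tag{4}$$

*A geometric model of the trace.* Work with mixed sheaves over a finite field, identifying the coefficient field with $\mathbb C$. Let $\mathbf B\subset\mathbf P\subset G=GL_d$ be the upper triangular subgroup and the parabolic subgroup with Weyl group $S_l$.

The realization functor of [GL, §7] is a triangulated functor from $K^b(\mathcal S_d)$ to mixed complexes on $\mathbf B\backslash G/\mathbf B$, monoidal on $\mathcal S_d$. It sends $\{1\}$ to $[-2](-1)$ and $B_l$ to $\mathbb C_{\mathbf P}$. It turns tensoring with $F(w)$ into convolution with the extension by zero of $\mathbb C_{\mathbf Bw\mathbf B}[\ell(w)]$. Thus it sends $Y_\mu$ to the extension by zero of $\mathbb C[L]$ from $\mathbf P\gamma^{-1}\mathbf B$.

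Let $\mathrm{CH}$ be pullback to the adjoint quotient stack $G/\mathbf B$, followed by pushforward to $G/G$. It is trace-like by base change. Let $\mathrm{Spr}$ be the pushforward of the constant sheaf along the Springer resolution of the unipotent variety, and put
$$\Phi(X)=\mathrm{Hom}^*(\mathrm{CH}(\mathrm{real}\,X),\mathrm{Spr}).$$
By [Lu], $\Phi(R)=\mathrm{End}^*_G(\mathrm{Spr})=A$. We normalize this isomorphism so that $H^0(\mathcal B_\eta)$ is the trivial representation.

The induced graded homomorphism from $\mathrm{End}(\mathrm{Tr}\,R)$ to this copy of $A$ fixes the $x_i$, which act by Chern classes. The relations $sx=s(x)s$ and $s^2=1$ force it to send $s$ to $\pm s$. We choose the sign in the definition of $\mathrm{Tr}$ so that it is the identity. Then $\Phi(B)=\mathrm{Tr}(B)^\vee$, naturally in $B\in\mathcal S_d$.

Each $\Phi(B)$ is pure, being a summand of a sum of modules $\Phi(R\{i\})$. Hence the spectral sequence from the terms of $Y_\mu$ to $\Phi(Y_\mu)$ degenerates at the second page, and its columns are distinguished by weight minus cohomological degree.

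*Computing $\Phi(Y_\mu)$.* The double coset $\mathbf P\gamma^{-1}\mathbf B$ is $Q\cap G$, where $Q\subset\mathfrak{gl}_d$ consists of the matrices whose $i$th row has its first nonzero entry in column $\gamma(i)$, for every $i>l$. Since $\gamma(i)<i$ for these $i$, the variety $Q$ is stable under adding scalars. For the same reason, $e_1,\dots,e_l$ generate $\mathbb C^d$ under every $y\in Q$.

The conjugation map $G\times Q\to\mathfrak{gl}_d$ is smooth. Indeed, a matrix orthogonal under the trace form to the image of its differential at $(1,y)$ commutes with $y$ and kills $e_1,\dots,e_l$, so it is zero. Thus $Q/\mathbf B\to\mathfrak{gl}_d/G$ is smooth of relative dimension $c=L+\binom l2$. By adjunction,
$$\Phi(Y_\mu)=H^*_{\mathbf B}(Q,\mathrm{Spr})[2c-L](c).$$
Subtracting the identity matrix, we may use nilpotent instead of unipotent matrices.

Use the diagonal torus to make all entries in positions $(i,\gamma(i))$, $i>l$, equal to $1$. This leaves an affine space containing $\eta=\sum_{i>l}E_{i,\gamma(i)}$, which has Jordan type $\mu$. The residual torus is a maximal torus $H$ of $G_\eta$, with the first $l$ diagonal entries as coordinates.

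The $\mathbb G_m$-action giving $E_{ij}$ weight $l-\kappa(i)+\kappa(j)$ combines scaling and conjugation. It commutes with $H$ and contracts this affine space to $\eta$, because $\kappa$ is increasing. Hence $H^*_{\mathbf B}(Q,\mathrm{Spr})=H_H^*(\mathcal B_\eta)$, compatibly with $A$ and $\mathbb C[z]$. This cohomology is pure, so (4) follows. $\square$

## 5. Proofs of Theorems 1 and 2

Let $F=X(0^m,0^k)$, the Rouquier complex of the permutation $i\mapsto i+k \pmod n$. By [GL, Theorems 1.16 and 1.17], we have $M\cong\mathsf H(F)$ after regrading, and
$$\mathcal P(\Pi_{k,n};q,t)=t^{km/2}\,\mathrm{gdim}\,H_*\big(HH^0(F)\otimes_{R_n}\mathbb C\big).\tag{5}$$
We use the grading of $\mathsf H(F)$ on $M$. By [HM], $M$ lies in even homological degrees. Variables whose indices agree modulo $d$ lie on the same link component, so they act homotopically on $HH^0(F)$. In particular, $M$ is finitely generated over $R$.

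### Step 1. The action of A

Divide the strands into $c=n/d$ consecutive blocks of size $d$. The braid of $F$ is a cable that permutes the blocks by a $c$-cycle $\phi$. For $Z=Z_1\boxtimes\dots\boxtimes Z_c$ with $Z_i\in\mathcal S_d$, we therefore have $FZF^{-1}\simeq\phi(Z)$. Choose the unique equivalence inducing the tautological identification on homology. The resulting *slides* $FZ\to\phi(Z)F$ are natural in $Z$ and compatible with tensor products.

Regard objects of $\mathcal S_d$ as lying on the first block. Define a functor from the horizontal trace of $\mathcal S_d$ to that of $K^b(\mathcal S_n)$ by
$$B\mapsto FB,\qquad [Z,f]\mapsto[Z^{\boxtimes c},\ \mathrm{slide}\circ f].$$
This respects the defining relation: a morphism on one factor of $Z^{\boxtimes c}$ can be moved through the slide to the next factor, and after $c$ moves it returns to the first block on the other side of $f$. It respects composition because slides are compatible with tensor products. It is linear because any two morphisms can be represented using the same $Z$.

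The functor $\mathsf H=\mathrm{Hom}^*(R_n,-)$ extends to the horizontal trace, with $[Z,f]$ acting by partial trace over $Z$. Therefore $M$ is an $A$-module, and $\mathsf H(FB)=\mathrm{Tr}(B)\otimes_AM$. For a bounded complex $Y$ in $\mathcal S_d$, we get a natural spectral sequence
$$E^2=H_*(\mathrm{Tr}(Y)\otimes_AM)\ \Longrightarrow\ \mathsf H(FY).\tag{6}$$

### Step 2. Two families of closures

Reverse the order of the strands in $FY_\mu$, by $\sigma_i\mapsto\sigma_{n-i}$. This gives $X(1^l0^k,0^{m-d}\bar u)$, where $\gamma=\pi_u$ and $\bar u$ is the reversed word. The pair is admissible because every cycle of $\gamma$ meets $\{1,\dots,l\}$. Its value of $e$ is
$$km+L-n+l=2\delta+2\mathsf n(\mu)-l(l-1),$$
which is even. By Proposition 6, $\mathsf H(FY_\mu)$ lies in even degrees and is free over $\mathbb C[z]$.

In $FN_\mu$, slide $F(\pi_J^{-1})^{-1}$ up along the $+$ strands. Move $B_lF(\pi_I)^{-1}$ around the closure and slide it down along the $-$ strands. The first $l$ strands of each sign now close up to a positive curl in an $l$-strand cable. Remove this curl by $l$ Markov moves. This leaves a full twist with $l(l-1)$ crossings, which the box absorbs.

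The remaining diagram is $X(J0^{m-d},I0^{k-d})$. It is admissible because every cycle of $\pi_I^{-1}\pi_J$ meets $\{1,\dots,l\}$. By Lemma 7,
$$\mathrm{gdim}\,\mathsf H(FN_\mu)=\omega^{l(l-1)}\,t^{\mathsf n(\mu)-\delta}\frac{D_\mu}{(1-q)^l}.\tag{7}$$
In particular, this homology also lies in even degrees.

### Step 3. The tilting property

Put $T=M\otimes\mathrm{sgn}$. We show by induction on the dominance order that
$$\mathrm{Tor}^A_i(T,\Delta_\mu)=0=\mathrm{Ext}^i_A(\Delta_\mu,T)\qquad(i>0).$$
By (K2) and the induction hypothesis, both groups vanish for $i\ge2$.

By Proposition 9, the second pages of (6) for $Y_\mu$ and $N_\mu$ are $\mathrm{Tor}^A_*(T,\hat\Delta_\mu)$ and $\mathrm{Ext}_A^*(\hat\Delta_\mu,T)$, with even homological shifts. Each occupies two adjacent columns, so both spectral sequences degenerate. Since $T$ lies in even degrees, the groups with $i=1$ would contribute odd homology. They vanish by Step 2, which completes the induction.

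It follows that $T\otimes_A^{\mathbb L}\hat\Delta_\mu$ has no higher Tor, and that its $\mathrm{Tor}_0$ is a shift of the free $\mathbb C[z]$-module $\mathsf H(FY_\mu)$. Applying $-\otimes^{\mathbb L}_{\mathbb C[z]}\mathbb C$ gives $\mathrm{Tor}^A_{>0}(T,\bar\Delta_\mu)=0$. So $T$ is tilting in each homological degree, and Theorem 4 applies.

### Step 4. The multiplicities

Let $b_\lambda$ be the graded dimension of $\mathrm{Tor}_{\iota(\lambda)}(T)_\lambda$, not counting the Tor degree. By Proposition 9 and (7),
$$\mathrm{gdim}\,\mathrm{Hom}_A(\hat\Delta_\mu,T)=t^{-\delta}D_\mu/(1-q)^l.$$
By (3) and (K1), the Euler characteristic of $\mathrm{RHom}_A(\hat\Delta_\mu,P_\lambda)$ is
$$(-q)^{l-d}K_{\lambda'\mu}(q^{-1})/(1-q)^l.$$
Applying this to the minimal resolution of $T$ gives
$$t^{-\delta}D_\mu=(-q)^{l-d}\sum_\lambda(-1)^{\iota(\lambda)}b_\lambda K_{\lambda'\mu}(q^{-1}).$$
Comparing with (1), we obtain
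$$b_\lambda=(-1)^{\iota(\lambda)}\,t^{-\delta}\,C^{\lambda'}.\tag{8}$$

### Step 5. Degeneration

Let $K$ be the Koszul complex on $x_1,\dots,x_d$, viewed as a complex in $\mathcal S_d$. For $Y=K$, the spectral sequence (6) has $E^1=M\otimes\Lambda(\mathbb C^d)$ and $E^2=\mathrm{Tor}^R_*(M,\mathbb C)$. Each irreducible representation of $S_d$ occurs in only one column of $E^2$. To prove degeneration, it therefore suffices to realize each simple reflection $s$, up to an overall sign, by an endomorphism of the filtered complex $HH^0(FK)$.

Let $Z=F(s)^{\boxtimes c}$, with terms $Z_j$. The slides of these terms commute with the differential of $Z$ up to homotopy. Since $F$ is invertible, the homotopy category has no morphisms of nonzero homological degree between the complexes $FZ_i$ and $\phi(Z_j)F\simeq FZ_j$. So there is no obstruction to adding components that lower $j$, to obtain a chain map
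$$f:FZ\to\phi(Z)F\cong ZF.$$

The partial trace of $f$ over $Z$ is the alternating sum of the partial traces of its diagonal components. The rotation $\phi$ fixes only the summands $R^{\boxtimes c}$ and $B_s^{\boxtimes c}$. The second carries the degree sign $(-1)^c$ and the Koszul sign $(-1)^{c-1}$. Hence the partial trace of $f$ acts on $M$ as $[R,\mathrm{id}]-[B_s,\mathrm{id}]=\pm s$.

On $Z$, left and right multiplication by an $s$-invariant linear form in $x_1,\dots,x_d$ agree. Left multiplication by the simple root of $s$ is homotopic to minus right multiplication by it. Homotopic maps have isomorphic cones, so we get an isomorphism $KZ\to ZK$. It preserves the filtration by exterior degree, and acts by $s$ on $\Lambda(\mathbb C^d)$ in the associated graded.

The partial trace of the composite $FKZ\to FZK\to ZFK$ is thus a filtered endomorphism of $HH^0(FK)$ acting on $E^1$ by $\pm s\otimes s$. Therefore the spectral sequence degenerates, and
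$$\mathrm{gdim}\,\mathsf H(FK)=\sum_\lambda\dim S^\lambda\cdot(qt)^{-\iota(\lambda)/2}\,b_\lambda .$$

### Step 6. Conclusion

The terms of $HH^0(F)$ are free over $R_n$. So $HH^0(F)\otimes_{R_n}\mathbb C$ is computed by the Koszul complex on $x_1,\dots,x_d$ and the $n-d$ differences $x_i-x_{i+d}$. These differences have $R_n$-linear null-homotopies. The homology is therefore $\mathsf H(FK)\otimes\Lambda(\mathbb C^{n-d})$, with exterior generators of weight $\omega$. This completes the proof of Theorem 2.

By (5) and (8),
$$\mathcal P(\Pi_{k,n};q,t)=t^{km/2-\delta}(1+\omega)^{n-d}\sum_\lambda\dim S^\lambda\cdot(-\sqrt{qt}\,)^{-\iota(\lambda)}C^{\lambda'}.$$
Since $km/2-\delta=(n-d)/2$, replacing $\lambda$ by $\lambda'$ gives the formula of Theorem 1. Each summand has nonnegative coefficients by (8). $\blacksquare$
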